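# Equilibrium Mortgage Rates under Optimal Costly Refinancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a continuous-time market for fixed-rate mortgages in which borrowers refinance optimally at a cost and every new loan is priced at par. We first prove that there is exactly one competitive equilibrium. The factor process may have any dimension and may jump, and the equilibrium rate at each state is computed in finitely many steps. Next, we show that in every equilibrium the present value of all fees is at most of the order of the square root of one fee. We then turn to one-factor diffusion models, where for small fees no equilibrium rate is continuous and refinancing concentrates on a discrete ladder of states with explicit spacing. In these models we also prove existence for level-payment loans whose term restarts at each refinancing. Two examples show the roles of competition and of randomization.

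**Contents.** 1. Introduction. 2. Setup and Some Auxiliary Results. 3. The Competitive Equilibrium Exists and is Unique. 4. Small Fees Lead to the Frictionless Rate. 5. Equilibrium Rates Jump in One-factor Models. 6. When the Term of the Loan Restarts. 7. Examples. A. Proofs for Section 2.

## 1 Introduction

Let $X$ be a Markov process on $E$ describing the economy under a pricing measure, and let $r(X_t)$ be the short rate. Consider a loan of one unit with a fixed coupon $c$, whose balance is paid down at rate $\alpha(X_t)$. Write $D_t=\exp(-\int_0^t(r+\alpha)(X_s)ds)$. If the loan is prepaid at time $\tau$, its value exceeds par by
$$L(x,c,\tau):=\mathbb E^x\Big[\int_0^\tau D_t\,(c-r(X_t))\,dt\Big].\tag{1.1}$$
A borrower prepays by taking out a new loan. If doing so in state $y$ costs $g(y)$ per unit of balance, she faces the stopping problem
$$W_g(x,c):=\inf_{\tau\in\mathcal T}J_g(x,c,\tau),\qquad J_g(x,c,\tau):=L(x,c,\tau)+\mathbb E^x[D_\tau g(X_\tau)].\tag{1.2}$$

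The function $g$ is not given. It is the sum of a fee $\kappa>0$ and the value $K$, above par, of her liability under the new loan, later fees included. This value depends on the coupon $m$ of the new loan, and lenders set $m$ in view of how that loan will itself be refinanced.

**Definition 1.1.** We call $c$ a *break-even coupon* for $g$ at $x$ if some $\tau$ attains $W_g(x,c)$ and satisfies $L(x,c,\tau)=0$. A pair of Borel functions $m:E\to\mathbb R$, $K:E\to[0,\infty)$ is an *equilibrium* if, with $g=\kappa+K$, for every $x\in E$ the coupon $m(x)$ breaks even at $x$ and $K(x)=W_g(x,m(x))$.

The last identity makes (1.2) the Bellman equation of the repeated refinancing problem. The rate $m$ is known as the endogenous mortgage rate, and it has been studied along two lines.

In the first line, prepayment occurs with a prescribed intensity that depends on the old coupon and the current rate. Goncharov [11] proposed constructing $m$ through its level sets. Cheng and Robertson [6], who report a gap in that argument, obtain a continuous $m$ from Schaefer's theorem. Borrowers do not optimize in these models.

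In the second line they do. Dunn and Spatt [8] and Longstaff [14] study recursive refinancing with transaction costs, and Pliska [15] analyzes the equilibrium problem in discrete time. Agarwal, Driscoll and Laibson [1] solve the borrower's problem for an exogenous Brownian mortgage rate and derive a square-root rule. Berger, Milbradt, Tourre and Vavra [4] formulate a continuous-time equilibrium model with inattentive borrowers. Their existence and uniqueness results concern loans without upfront costs, for which a borrower simply accepts any lower rate.

To our knowledge, the existence of an equilibrium in continuous time with a positive fee has remained open, even for one factor. The borrower's rule then depends on the whole unknown function $K$, and the lender's value can jump as the coupon varies. We will see that there may be no equilibrium with continuous $m$, so a fixed point cannot be sought among continuous functions.

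Definition 1.1 alone does not give uniqueness (Section 7.1). If a coupon below $m(x)$ broke even, however, a lender could offer it and attract every borrower. This suggests the following refinement.

**Definition 1.2.** An equilibrium is *competitive* if, for every $x$, $m(x)$ is the smallest break-even coupon for $\kappa+K$ at $x$.

Our main results are the following.

- There is exactly one competitive equilibrium (Theorem 3.1). We allow any number of factors, jumps, a finite maturity date, state-dependent fees and Poisson inattention. As in [11], we work upward through the level sets of $m$. The new points are that a positive fee decouples successive levels of the optimal stopping problem, and that lower semicontinuity propagates from level to level.

- In every equilibrium $K=O(\sqrt\kappa)$, and $m$ converges to a Gittins-type index as $\kappa\to0$ (Theorem 4.1).

- For a reflected one-factor diffusion and small fees, no equilibrium rate is continuous (Theorem 5.1). In the competitive equilibrium, refinancing concentrates on a ladder of states. We find the spacing of the ladder, the jumps of $m$, and the exact first-order asymptotics of $K$ (Theorem 5.2).

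- In these one-factor models an equilibrium also exists when each refinancing starts a new amortization schedule, as with the usual 30-year loan (Theorem 6.1).

Section 2 collects the assumptions and preliminary facts. Sections 3–6 treat the four items above in order, and Section 7 contains the examples.

## 2 Setup and Some Auxiliary Results

Let $E$ be a locally compact separable metric space, and let $X$ be a Hunt process on $E$ with lifetime $\zeta$. A loan outstanding at $\zeta$ is repaid at par, so we set $D_t=0$ for $\zeta\le t\le\infty$. The functions $r,\alpha$ are continuous, and $q:=r+\alpha\ge0$. Put
$$Q_tf(x):=\mathbb E^x[D_tf(X_t)],\qquad Uf:=\int_0^\infty Q_tf\,dt,\qquad a:=U1>0,\qquad h_c:=ca-Ur.$$

The set $\mathcal T$ consists of randomized stopping times, that is, stopping times that may also use an independent uniform variable drawn at time $0$. We fix an attention rate $\chi\in(0,\infty]$. If $\chi<\infty$, a finite $\tau\in\mathcal T$ must be a jump time of an independent Poisson process of rate $\chi$, which the borrower observes. If $\chi=\infty$ there is no restriction. Define the index
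$$I(x):=\sup\Big\{\frac{\mathbb E^x\int_0^\tau D_t\,r(X_t)dt}{\mathbb E^x\int_0^\tau D_t\,dt}:\ \tau\in\mathcal T,\ \mathbb P^x(\tau>0)>0\Big\}.\tag{2.1}$$
This is the smallest coupon at which no prepayment rule causes the lender a loss. For $\chi=\infty$ it is a Gittins index; see [2, 13].

**Assumption 2.1.** $(Q_t)$ is a Feller semigroup on $C_0(E)$, and $Uf$ is bounded and continuous for every bounded Borel $f$.

**Assumption 2.2.** (i) $\underline r:=\inf r>-\infty$, $Ur$ is bounded and continuous, and $I<\infty$ on $E$. (ii) $\kappa:E\to(0,\infty)$ is lower semicontinuous (l.s.c.), and $\underline\kappa:=\inf\kappa>0$.

These assumptions are in force in Sections 2–4. We write
$$\eta:=\underline\kappa/(2\|a\|_\infty).$$

**Remark 2.1.** Finite Markov chains and uniformly elliptic diffusions with bounded Lipschitz coefficients are covered when $r$ is bounded and $\inf q>0$. A maturity date is included by adding time to the state and killing the process at that date. The Cox–Ingersoll–Ross model with constant $\alpha>0$ is also covered. There, finiteness of $I(x)$ follows from Dynkin's formula applied to a nonnegative smooth function that vanishes at $x$ and equals $1$ outside a neighborhood of $x$.

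Given $x$, we identify $\tau$ with the measure $\nu(f):=\mathbb E^x[D_\tau f(X_\tau)]$, and denote the set of these measures by $M(x)$. Thus $\nu=0$ means never refinancing, and $\nu=\delta_x$ means refinancing at once. By the strong Markov property,
$$L(x,c,\nu)=h_c(x)-\nu(h_c),\qquad J_g(x,c,\nu)=h_c(x)+\nu(g-h_c).\tag{2.2}$$
Let $O_g(x,c)\subset M(x)$ be the set of minimizers in (1.2). The next three lemmas are proved in Appendix A.

**Lemma 2.1.**

(a) $M(x)=\{\nu:\ \chi^{-1}\nu+\nu U\le\delta_xU\}$. In particular, $M(x)$ is convex and is stable under restriction to Borel sets.

(b) If $x_n\to x$ and $\nu_n\in M(x_n)$, then along a subsequence $\nu_n$ converges vaguely to some $\nu\in M(x)$, with $\nu_n(a)\to\nu(a)$ and $\nu_n(Ur)\to\nu(Ur)$.

**Lemma 2.2.** Let $g:E\to[0,\infty]$ be Borel.

(a) $W_g(\cdot,c)$ is bounded, universally measurable and at most $h_c$. For $c\le c'$,
$$0\le W_g(x,c')-W_g(x,c)\le(c'-c)a(x).$$

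(b) For $\nu\in M(x)$ we have $J_g(x,c,\nu)\ge W_g(x,c)+\nu\big((g-W_g(\cdot,c))^+\big)$. Hence every minimizer is carried by $\{g\le W_g(\cdot,c)\}$.

(c) If $g$ is l.s.c., then $O_g(x,c)$ is nonempty and convex, and $W_g$ is jointly l.s.c.

(d) Let $g$ be l.s.c., $(x_n,c_n)\to(x,c)$ and $\nu_n\in O_g(x_n,c_n)$. Then either $\delta_x\in O_g(x,c)$, or $L(x_n,c_n,\nu_n)\to L(x,c,\nu)$ along a subsequence for some $\nu\in O_g(x,c)$.

**Lemma 2.3.** Let $(m,K)$ be an equilibrium and $g=\kappa+K$. Then $\underline r\le m\le I$. If $g(y)\le W_g(y,c)$ and $\nu_y\in O_g(y,m(y))$, then
$$\kappa(y)\le(c-m(y))\,(a(y)-\nu_y(a)),\qquad\text{and hence}\qquad m(y)\le c-2\eta.\tag{2.3}$$

## 3 The Competitive Equilibrium Exists and is Unique

Let $g\ge\kappa$ be Borel, and suppose that it has a smallest break-even coupon $m_g(x)$ at every $x$. We then define
$$\Gamma g(x):=\kappa(x)+W_g(x,m_g(x)).$$
Our first main result reads as follows.

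**Theorem 3.1.** Let Assumptions 2.1 and 2.2 hold.

(a) There is exactly one competitive equilibrium $(m,K)$. Both $m$ and $K$ are l.s.c.

(b) For any l.s.c. $g_0\ge\kappa$, the iterates $g_{n+1}=\Gamma g_n$ are well defined, and
$$m_{g_n}=m,\quad g_{n+1}=\kappa+K\qquad\text{on }\{m\le\underline r+n\eta\}.$$

**Remark 3.1.** Suppose the natural filtration of $X$ is atomless at every positive time, as it is for a nondegenerate diffusion. Then the initial lottery can be dispensed with.

Indeed, conditioning a break-even time for $(x,m(x))$ on the lottery gives two nonrandomized optimal times with $L(\tau^-)\le0\le L(\tau^+)$. Both are a.s. positive by Lemma 2.2(b), so the $\sigma$-field of events before $\tau^-\wedge\tau^+$ is atomless. For $S$ in this $\sigma$-field, let $\tau_S=\tau^+$ on $S$ and $\tau_S=\tau^-$ elsewhere. Since $J_g(\tau_S)+J_g(\tau_{S^c})=J_g(\tau^+)+J_g(\tau^-)$, each $\tau_S$ is optimal. The map $S\mapsto L(\tau_S)-L(\tau^-)$ is an atomless signed measure, so $L(\tau_S)=0$ for some $S$.

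### 3.1 Proof of Theorem 3.1

We first show that $\Gamma$ preserves lower semicontinuity (Lemma 3.1). We then show that the problem with coupon $c$ does not depend on $g$ at states where refinancing is too expensive (Lemma 3.2). It follows that each application of $\Gamma$ determines the solution on a further range of coupons of length $\eta$ (Lemma 3.3).

We will use the following observation. If $g\ge\kappa$ and $c\le\underline r$, then $h_c\le0<g$, and (2.2) gives
$$O_g(x,c)=\{0\},\qquad W_g(x,c)=h_c(x).\tag{3.1}$$

**Lemma 3.1.** Let $g\ge\kappa$ be l.s.c. Then $m_g$ exists, and
$$m_g(x)=\min\{c:\ L(x,c,\nu)\ge0\text{ for some }\nu\in O_g(x,c)\}\in[\underline r,I(x)].\tag{3.2}$$
Moreover, $m_g$ and $\Gamma g$ are l.s.c., and $\Gamma g\ge\kappa$.

*Proof.* Let $Z$ be the set of pairs $(x,c)$ satisfying the condition in (3.2). Since $L(x,c,\delta_x)=0$, Lemma 2.2(d) shows that $Z$ is closed. By (3.1) it contains no pair with $c<\underline r$. By (2.1) and Lemma 2.2(c) it contains $(x,I(x))$. Thus the minimum $c^*(x)$ in (3.2) exists, lies in $[\underline r,I(x)]$, and is l.s.c. in $x$.

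Take $c_n\uparrow c^*(x)$ strictly and $\nu_n\in O_g(x,c_n)$. Then $L(x,c_n,\nu_n)<0$, so Lemma 2.2(d) yields an element of $O_g(x,c^*(x))$ with $L\le0$. This convex set also has an element with $L\ge0$. Hence it contains some $\nu$ with $L=0$. No smaller coupon breaks even, so $m_g=c^*$.

Finally, $W_g(x,m_g(x))=\nu(g)\ge0$. This function of $x$ is l.s.c. because $m_g$ is l.s.c. and $W_g$ is jointly l.s.c. and nondecreasing in $c$. ∎

Write $g\sim_\gamma g'$ if $W_g(\cdot,c)=W_{g'}(\cdot,c)$ and $O_g(\cdot,c)=O_{g'}(\cdot,c)$ for all $c\le\gamma$. In that case $g$ and $g'$ have the same break-even coupons in $(-\infty,\gamma]$.

**Lemma 3.2.** Let $g,g'\ge0$ be Borel functions that agree on a Borel set $S$. If $g\wedge g'\ge\kappa+W_g(\cdot,\gamma)$ on $S^c$, then $g\sim_{\gamma+\eta}g'$.

*Proof.* Fix $c\le\gamma+\eta$ and let $\varepsilon=\underline\kappa/2$. By Lemma 2.2(a), $g\wedge g'\ge W_g(\cdot,c)+\varepsilon$ on $S^c$. Let $g_S$ equal $g$ on $S$ and $+\infty$ on $S^c$. Lemma 2.2(b) and (2.2) give
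$$J_g(x,c,\nu)\ge W_g(x,c)+\varepsilon\nu(S^c),\qquad J_{g_S}(x,c,\nu|_S)\le J_g(x,c,\nu)+\|h_c\|_\infty\,\nu(S^c).$$
So minimizers for $g$ are carried by $S$, and $\nu(S^c)\to0$ along any minimizing sequence. Hence $g$ and $g_S$ have the same value and the same minimizers at coupon $c$.

Since $g'\le g_S$, we get $W_{g'}(\cdot,c)\le W_g(\cdot,c)$, and therefore $g'\ge W_{g'}(\cdot,c)+\varepsilon$ on $S^c$. The same argument now applies to $g'$, and $g'_S=g_S$. ∎

An *orbit* is a sequence $(g_n)_{n\ge0}$ of Borel functions $g_n\ge\kappa$ with $g_{n+1}=\Gamma g_n$. Put $\gamma_n:=\underline r+n\eta$.

**Lemma 3.3.** Any two orbits satisfy $g_n\sim_{\gamma_n}g_n'$ for all $n$.

*Proof.* For $n=0$ this is (3.1). Suppose it holds at $n$ for all pairs of orbits. A shifted orbit is an orbit, so $g_n'\sim_{\gamma_n}g_n\sim_{\gamma_n}g_{n+1}$.

Let $S=\{g_{n+1}=g'_{n+1}\}$. If one of $m_{g_n}(x)$, $m_{g'_n}(x)$ is at most $\gamma_n$, then the two coincide and $x\in S$. Hence both exceed $\gamma_n$ on $S^c$, and there
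$$g_{n+1}\wedge g'_{n+1}\ge\kappa+W_{g_n}(\cdot,\gamma_n)=\kappa+W_{g_{n+1}}(\cdot,\gamma_n).$$
Lemma 3.2 gives $g_{n+1}\sim_{\gamma_{n+1}}g'_{n+1}$. ∎

**Proof of Theorem 3.1.** By Lemma 3.1, any l.s.c. $g_0\ge\kappa$ starts an orbit of l.s.c. functions. Applying Lemma 3.3 to its shifts, we have $g_n\sim_{\gamma_n}g_j$ for $j\ge n$. Since $m_{g_n}(x)\le I(x)$, the sequences $m_{g_n}(x)$ and $g_n(x)$ are eventually constant. Denote their limits by $m(x)$ and $g(x)=\kappa(x)+K(x)$. These are Borel functions, and $K\ge0$.

Fix $n$. On $S=\{m_{g_n}\le\gamma_n\}$ we have $g=g_{n+1}$. On $S^c$ we have $m_{g_j}>\gamma_n$ for all $j\ge n$, so that
$$g_{j+1}\ge\kappa+W_{g_j}(\cdot,\gamma_n)=\kappa+W_{g_{n+1}}(\cdot,\gamma_n).$$
The same bound holds for the limit $g$. Lemma 3.2 therefore gives
$$g\sim_{\gamma_{n+1}}g_{n+1}\qquad\text{for all }n\ge0.\tag{3.3}$$
Taking $n$ large at a given $x$, we see that $m(x)$ is the smallest break-even coupon for $g$ and that $K(x)=W_g(x,m(x))$. So $(m,K)$ is a competitive equilibrium. Part (b) follows from (3.3) and, for $n=0$, from (3.1).

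For $c\le\gamma_n$ the set $\{m\le c\}=\{m_{g_n}\le c\}$ is closed, so $m$ is l.s.c. By (3.3), $W_g$ is jointly l.s.c., and hence so is $K$.

If $(m',K')$ is another competitive equilibrium, the constant sequence $g'=\kappa+K'$ is an orbit. Lemma 3.3 gives $g'\sim_{\gamma_n}g$ for all $n$. Therefore $m'=m$ and $K'=K$. ∎

## 4 Small Fees Lead to the Frictionless Rate

In equilibrium $K(x)=\nu(\kappa+K)$ for a break-even $\nu$, so $K$ is the present value of all future fees. A smaller fee is paid more often, and it is not obvious that $K$ becomes small with $\kappa$. The next result shows that it does in every equilibrium, competitive or not.

**Theorem 4.1.** Let Assumptions 2.1 and 2.2 hold, with $\bar\kappa:=\sup\kappa<\infty$. Every equilibrium satisfies
$$K(x)\le\sqrt{\bar\kappa\,a(x)\,(m(x)-\underline r)}.\tag{4.1}$$
If $(m_n,K_n)$ are equilibria for fees $\kappa_n$ with $\sup\kappa_n\to0$, then $m_n\to I$ pointwise.

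Theorem 5.2 will show that the order $\sqrt{\bar\kappa}$ cannot be improved.

### 4.1 Proof of Theorem 4.1

For each $x$ choose a break-even $\nu_x\in O_g(x,m(x))$. Fix $\lambda>0$. We claim that
$$K(x)\le\lambda(m(x)-\underline r)+\frac{\bar\kappa}{4\lambda}\nu_x(a).\tag{4.2}$$
We prove this on $\{m<\underline r+2n\eta\}$ by induction on $n$. For $n=0$ the set is empty.

Let $m(x)<\underline r+2(n+1)\eta$. By Lemmas 2.2(b) and 2.3, for $\nu_x$-a.e. $y$ the induction hypothesis applies at $y$, and
$$\kappa(y)\le\sqrt{\bar\kappa\,(m(x)-m(y))(a(y)-\nu_y(a))}\le\lambda(m(x)-m(y))+\frac{\bar\kappa}{4\lambda}(a(y)-\nu_y(a)).$$
Adding (4.2) at $y$ gives
$$\kappa(y)+K(y)\le\lambda(m(x)-\underline r)+\frac{\bar\kappa}{4\lambda}a(y).$$
Integrating against $\nu_x$, whose mass is at most one, proves (4.2). Since $\nu_x(a)\le a(x)$, minimizing over $\lambda$ gives (4.1).

For the second statement, recall that $m_n\le I$. By (4.1), $g_n:=\kappa_n+K_n\to0$ pointwise. Let $c<I(x)$, and choose $\nu\in M(x)$ with $L(x,c,\nu)<0$. Restricting $\nu$ to $\{g_n\le1\}$ and using bounded convergence,
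$$W_{g_n}(x,c)\le h_c(x)+\nu\big(1_{\{g_n\le1\}}(g_n-h_c)\big)\longrightarrow L(x,c,\nu)<0.$$
Since $W_{g_n}(x,m_n(x))\ge0$, it follows that $m_n(x)>c$ for large $n$. ∎

## 5 Equilibrium Rates Jump in One-factor Models

**Assumption 5.1.** $E=[0,1]$, and $X$ solves $dX_t=\mu(X_t)dt+\sigma(X_t)dB_t$ with reflection at $0$ and $1$, where $\mu$ and $\sigma>0$ are Lipschitz. Moreover $q>0$, $r\in C^1$ with $r'>0$, $\kappa$ is constant, and $\chi=\infty$.

This implies Assumptions 2.1 and 2.2. Let $T_y$ be the hitting time of $y$. We add to $E$ an isolated point $\partial$ below $0$, set $T_\partial=\infty$, and write $\bar E=\{\partial\}\cup E$. Let $\varphi$ be the positive decreasing solution of
$$\tfrac12\sigma^2\varphi''+\mu\varphi'=q\varphi,\qquad\varphi(1)=1,\quad\varphi'(1)=0.$$
Finally, let $\rho:=Ur/a$, the par coupon of a loan that cannot be prepaid.

**Theorem 5.1.** Let Assumption 5.1 hold.

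(a) In the competitive equilibrium, $m$ is nondecreasing and left-continuous. For each $x$ there is a lowest $\beta(x)\in\bar E$ such that $T_{\beta(x)}$ is optimal for $(x,m(x))$. This time breaks even, $\beta(x)<x$, and $\beta$ is nondecreasing and left-continuous.

(b) Suppose $c_1:=\min_E(\kappa+Ur)/a<\rho(1)$, which holds for all small $\kappa$. Then no equilibrium, competitive or not, has a continuous $m$.

Define the *rungs* by $y_0:=\partial$ and $y_{n+1}:=\max\{x\in E:\beta(x)\le y_n\}$. A loan originated in $[0,y_1]$ is never refinanced. The second main result of this section describes all other loans.

**Theorem 5.2.** Let Assumption 5.1 hold and fix $\bar x<1$. There is $C>0$ such that for small $\kappa$ we have $y_1\le C\sqrt\kappa$ and the following statements hold. They are uniform over $n\ge1$ with $y_n\le\bar x$, and $o(1)$ refers to $\kappa\to0$.

(a) $\beta\ge y_n-C\kappa$ on $(y_n,y_{n+1}]$, and $\beta\equiv y_n$ on $(y_n+C\kappa,y_{n+1}]$.

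(b) The spacing of the rungs is
$$y_{n+1}-y_n=(1+o(1))\,2\sigma(y_n)\sqrt{\frac{\kappa}{I(y_n)-r(y_n)}}.$$

(c) For $n\ge2$,
$$m(y_n+)-m(y_n)=\big(\tfrac12+o(1)\big)I'(y_n)(y_{n+1}-y_n).$$

(d) For $x\le\bar x$,
$$\lim_{\kappa\to0}\frac{K(x)}{\sqrt\kappa}=\varphi(x)\int_0^x\frac{\sqrt{I-r}}{2\sigma\varphi}\,dy.$$

**Remark 5.1.** The order $\sqrt\kappa$ agrees with the rule of [1], but the policy is of a different kind. A whole interval of coupons shares one threshold. The cost $\kappa+K$ jumps at that threshold, so the threshold is not determined by smooth pasting. About half of the variation of $m$ occurs through jumps. The pattern resembles the step-function equilibria of the durable-goods monopoly [12].

### 5.1 Proofs of Theorems 5.1 and 5.2

Dividing by $\varphi$ and changing the coordinate reduces the problem to a deterministic one with concave data. This is a standard device in one-dimensional stopping; see [7].

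For $0\le y\le x$, the time $T_y$ corresponds to the measure $(\varphi(x)/\varphi(y))\delta_y$. Also $\nu(\varphi)\le\varphi(x)$ for all $\nu\in M(x)$, because $D\varphi(X)$ is a supermartingale. Put
$$A:=a/\varphi,\qquad H_c:=h_c/\varphi,\qquad A(\partial)=H_c(\partial):=0.$$
Then
$$L(x,c,T_y)=\varphi(x)\,(H_c(x)-H_c(y)),\qquad\partial\le y\le x.\tag{5.1}$$

**Lemma 5.1.** $A$ and $I$ are strictly increasing on $E$ and $C^1$ on $[0,1)$, and
$$H_c(y)=(c-I(0))A(0)+\int_0^y(c-I)\,dA,\qquad y\in E.\tag{5.2}$$
In particular, $H_c$ is a concave function of $A$ on $\bar E$. The function $p:=I'/A'$ is continuous on $[0,1)$, has a positive infimum $\underline p$, and satisfies $\varphi pA'^2=2(I-r)/\sigma^2$.

*Proof.* Let $s'=\exp(-\int_0^\cdot2\mu/\sigma^2)$ and $v=2/(\sigma^2s')$. For continuous $f$, the function $u=Uf$ solves $\frac12\sigma^2u''+\mu u'-qu=-f$ with $u'(0)=u'(1)=0$. Hence $((u'\varphi-u\varphi')/s')'=-f\varphi v$, and
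$$(u/\varphi)'(y)=\frac{s'(y)}{\varphi(y)^2}\int_y^1f\varphi v\,dz.$$
Take $f=1$ and $f=r$. This gives $A'>0$ on $[0,1)$ and $(Ur/\varphi)'=\hat IA'$, where $\hat I(y):=\int_y^1r\varphi v/\int_y^1\varphi v$ and $\hat I(1):=r(1)$. Since $u'(0)=0$, we also get $Ur(0)/a(0)=\hat I(0)$. So (5.2) holds with $\hat I$ in place of $I$.

Next, $\hat I'(y)=\varphi v\,(\hat I-r)(y)/\int_y^1\varphi v$. This is bounded away from zero because $\hat I(y)-r(y)\ge\mathrm{const}\cdot(1-y)$. Since $A'$ is bounded, the statements about $p$ follow with $\hat I$ in place of $I$.

It remains to identify $\hat I$. For $c=\hat I(x)$, the function $H_c$ attains its maximum over $\bar E$ at $x$. Thus $\nu(h_c)\le H_c(x)\nu(\varphi)\le h_c(x)$ for all $\nu\in M(x)$, and so $I(x)\le\hat I(x)$. The reverse inequality follows by using $T_y$ in (2.1) with $y\uparrow x$, or with $y=\partial$ if $x=0$. ∎

Given an equilibrium, put $g=\kappa+K$ and
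$$w:=\kappa/\varphi,\qquad k:=K/\varphi,\qquad G:=w+k,\qquad G(\partial):=0,\qquad F_c:=H_c-G.$$
Let $F_c^*:=\sup_{\bar E}F_c\ge0$. By (2.2),
$$J_g(x,c,\nu)=\varphi(x)H_c(x)-\nu(\varphi F_c)\ge\varphi(x)(H_c(x)-F_c^*),\qquad J_g(x,c,T_y)=\varphi(x)(H_c(x)-F_c(y)),\tag{5.3}$$
where $\nu\in M(x)$ and $\partial\le y\le x$.

**Proof of Theorem 5.1.** *Part (a).* Here $g$ is l.s.c., so $F_c$ has a smallest maximizer $b(c)\in\bar E$. The function $b$ is nondecreasing, because $F_{c'}-F_c=(c'-c)A$. It is left-continuous, because a limit of maximizers is a maximizer.

Let $x\ge b(c)$. By (5.3), $T_{b(c)}$ is optimal for $(x,c)$. Moreover, every $\nu\in O_g(x,c)$ is carried by the maximizers of $F_c$, and $\nu(\varphi)=\varphi(x)$ if $b(c)\ne\partial$. Two consequences will be used. First, by (3.2) and (5.1),
$$x\ge b(c)\ \text{ and }\ H_c(x)\ge H_c(b(c))\quad\Longrightarrow\quad m(x)\le c.\tag{5.4}$$
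Second, a maximizer $y\in E$ satisfies $W_g(y,c)=g(y)$, so $m(y)\le c-2\eta$ by (2.3).

Define $\beta(x):=b(m(x))$. We show by induction on $\gamma$, in steps of $2\eta$, that $E_\gamma:=\{m\le\gamma\}$ is empty or an interval containing $0$, that $m$ and $G$ are nondecreasing on it, and that for $x\in E_\gamma$,
$$\beta(x)<x,\qquad H_{m(x)}(\beta(x))=H_{m(x)}(x),\qquad k(x)=G(\beta(x)).\tag{5.5}$$
This is vacuous for $\gamma<\underline r$. Assume it for $\gamma$, and let $x\notin E_\gamma$ and $c\le\gamma+2\eta$.

All maximizers of $F_c$ lie in $\{\partial\}\cup E_\gamma$. On this set $G$ is nondecreasing, and all its points are below $x$. So every $\nu\in O_g(x,c)$ satisfies
$$\nu(g)=\nu(\varphi G)\ge\varphi(x)G(b(c)).$$
Since $L=W_g-\nu(g)$ on $O_g(x,c)$, the time $T_{b(c)}$ gives the lender the largest value among all optimal times. By (3.2), $m(x)\le c$ if and only if $H_{c'}(x)\ge H_{c'}(b(c'))$ for some $c'\le c$.

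By concavity, this inequality passes from $x$ to every smaller point outside $E_\gamma$. Hence $E_{\gamma+2\eta}$ is empty or an interval containing $0$, and $m$ is nondecreasing on it.

Now let $x\in E_{\gamma+2\eta}\setminus E_\gamma$. We have $H_c(x)\ge H_c(b(c))$ at $c=m(x)$, and the opposite strict inequality for $c<m(x)$. Left-continuity of $b$ gives equality at $c=m(x)$. Thus $T_{\beta(x)}$ breaks even and $K(x)=\varphi(x)G(\beta(x))$, which is (5.5). Finally, $G=w+G\circ\beta$ is nondecreasing on $E_{\gamma+2\eta}$, because $w$ and $\beta$ are nondecreasing there and $\beta$ takes values in $\{\partial\}\cup E_\gamma$.

This completes the induction. Being l.s.c. and nondecreasing, $m$ is left-continuous, and so is $\beta=b\circ m$. By (5.3), no lower threshold is optimal.

*Part (b).* By (5.2), $\rho$ is strictly increasing and $\rho(0)=I(0)$. Also $\rho(0)<c_1\le\rho(0)+\kappa/a(0)$, so $c_1<\rho(1)$ for small $\kappa$. Let $x_1\in(0,1)$ solve $\rho(x_1)=c_1$, and suppose that $(m,K)$ is an equilibrium with $m$ continuous.

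For $c<c_1$ we have $h_c<\kappa\le g$, so never refinancing is the only optimal policy. Hence $m(x)<c_1$ forces $m(x)=\rho(x)$ and $K(x)=0$. Since $m(0)\le I(0)<c_1$, continuity gives $m=\rho$ on $[0,x_1]$ and $K=0$ on $[0,x_1)$.

Let $x>x_1$ and $c=m(x)$. From $0\le K(x)\le h_c(x)$ we get $c\ge\rho(x)>c_1$, and also $K(x)\to0$ as $x\downarrow x_1$.

Choose $y^*$ with $h_{c_1}(y^*)=\kappa$. Then $y^*<x_1$, so $F_c^*\ge F_c(y^*)>0$. For $x$ close to $x_1$ we have $F_c<0$ on $[x_1,1]$, because $h_{c_1}\le0$ there. So $F_c^*$ is approached at points below $x$, and (5.3) shows that every optimal $\nu$ has $\nu(\varphi)=\varphi(x)$. For a break-even $\nu$ this gives
$$K(x)=\nu(g)\ge\kappa\,\varphi(x)/\varphi(0),$$
which contradicts $K(x)\to0$. ∎

**Proof of Theorem 5.2.** Until the last step we use $A$ as the coordinate on $\bar E$. Thus $\partial=0$, the left endpoint of $E$ is $e:=A(0)>0$, and $H_c''=-p$ on $E$. On a fixed neighborhood of $[e,A(\bar x)]$ in $E$, the function $p$ is bounded and uniformly continuous, $w$ is comparable to $\kappa$, and $w$ is $C\kappa$-Lipschitz. The constants $C$ depend on neither $\kappa$ nor $n$, and $\kappa$ is always taken small.

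If $u<y<x$ lie in $E$ and $H_c(u)=H_c(x)$, the error formula for linear interpolation gives
$$H_c(y)-H_c(u)=\tfrac12p(z)(y-u)(x-y)\qquad\text{for some }z\in(u,x).\tag{5.6}$$
For $c=m(x)$ and $\beta=\beta(x)$, maximality of $F_c$ at $\beta$ and (5.5) give
$$H_c(y)-H_c(\beta)\le G(y)-G(\beta)\le G(x)-G(\beta)=w(x),\qquad y\le x.\tag{5.7}$$
If $\beta\neq\partial$, taking $y$ to be the midpoint of $[\beta,x]$ yields
$$p(z)(x-\beta)^2\le8w(x)\quad\text{for some }z\in(\beta,x),\qquad\text{so that}\quad x-\beta\le C\sqrt\kappa.\tag{5.8}$$

*Step 1: the first rung.* Let $c=m(y_1)$. Then $H_c(y_1)=H_c(\partial)=0$, so $H_c(e)\ge0$ by concavity. Together with (5.7), this gives
$$\tfrac12\underline p\,(y-e)(y_1-y)\le H_c(y)\le\kappa,\qquad e\le y\le y_1.$$
Hence $y_1-e\le C\sqrt\kappa$.

Conversely, let $x=e+\theta\sqrt\kappa$ and choose $c$ with $H_c(x)=0$. Then $H_c$ is maximal at a point of $[e,x]$ where $H'_c=0$, so $\max H_c\le C\theta^2\kappa$. For a small fixed $\theta>0$ this is less than $\min_EG$. Then $b(c)=\partial$, and (5.4) gives $\beta(x)=\partial$. So $y_1\ge e+\theta\sqrt\kappa$.

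Put $\ell_n:=\sqrt{8w(y_n)/p(y_n)}$. Decreasing $\theta$ if necessary, we may assume that $\theta\sqrt\kappa\le\ell_n/2$ whenever $y_n\le A(\bar x)$. Let $\Lambda_1=[e,y_1]$ and $\Lambda_n=(y_{n-1},y_n]$ for $n\ge2$. We prove the following statement by induction:

$(\mathrm H_n)$ The oscillation of $k$ on $\Lambda_n$ is at most $\kappa^{3/2}$, and $k$ is constant on $[y_n-\theta\sqrt\kappa,y_n]\subset\Lambda_n$.

It holds for $n=1$, since $k=0$ on $\Lambda_1$. Assume $(\mathrm H_n)$ and $y_n\le A(\bar x)$.

*Step 2: thresholds stick to $y_n$.* Let $x\in\Lambda_{n+1}$, so that $\beta=\beta(x)\in\Lambda_n$. Suppose $d:=y_n-\beta>0$. By (5.6) and (5.7) at $y=\beta+d/2$,
$$\tfrac18\underline p\,d\,(x-\beta)\le G(y_n)-G(\beta)\le k(y_n)-k(\beta)+C\kappa d.\tag{5.9}$$
Since $d\le x-\beta\le C\sqrt\kappa$, this gives $d^2\le C\kappa^{3/2}$, and hence $d<\theta\sqrt\kappa$. Then $k(\beta)=k(y_n)$ by $(\mathrm H_n)$, and (5.9) improves to $x-\beta\le C\kappa$.

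This proves (a). As $k(x)=G(\beta(x))$, it also shows that
$$G(y_n)-C\kappa^2\le k\le G(y_n)\ \text{ on }\Lambda_{n+1},\qquad k=G(y_n)\ \text{ on }(y_n+C\kappa,y_{n+1}].\tag{5.10}$$

*Step 3: the next rung.* For $y>y_{n+1}$ we have $k(y)=G(\beta(y))\ge G(y_n)$. Combining this with (5.10),
$$G(y)-G(y_n)\ge w(y_n)-C\kappa^2\qquad\text{for all }y>y_n.$$
Fix $\varepsilon\in(0,1/4)$. Let $x=y_n+(1-\varepsilon)\ell_n$, and choose $c$ with $H_c(x)=H_c(y_n)$. By (5.6) and concavity,
$$H_c(y)-H_c(y_n)\le(1+o(1))(1-\varepsilon)^2w(y_n)\qquad\text{for all }y>y_n.$$
For small $\kappa$ the two displays give $F_c(y)<F_c(y_n)$ for all $y>y_n$, so $b(c)\le y_n$. By concavity, $H_c(b(c))\le H_c(y_n)=H_c(x)$. Then (5.4) gives $\beta(x)\le b(c)\le y_n$, that is, $y_{n+1}\ge y_n+(1-\varepsilon)\ell_n$.

In particular $\beta(y_{n+1})=y_n$ by Step 2, and (5.8) gives $y_{n+1}-y_n\le(1+o(1))\ell_n$. Together with (5.10), the lower bound on $y_{n+1}$ also yields $(\mathrm H_{n+1})$.

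*Step 4: conclusion.* We return to the original coordinate. The spacing is $(1+o(1))\ell_n/A'(y_n)$, which is (b) by the identity in Lemma 5.1.

By (5.2) and (5.5), $m(x)$ is the $dA$-average of $I$ over $[\beta(x),x]$ whenever $\beta(x)\neq\partial$. So (a) gives $m(y_n+)=I(y_n)+O(\kappa)$. For $n\ge2$ it also gives
$$m(y_n)=I(y_n)-\big(\tfrac12+o(1)\big)I'(y_n)(y_n-y_{n-1}).$$
Together with (b), this proves (c).

Finally, $G(y_n)=\sum_{j\le n}\kappa/\varphi(y_j)$, because $\beta(y_j)=y_{j-1}$. By (b), this sum divided by $\sqrt\kappa$ is asymptotically a Riemann sum for the integral in (d). Now (5.10) proves (d). ∎

## 6 When the Term of the Loan Restarts

So far refinancing has left the amortization schedule unchanged. In practice the new loan often has a fresh term. It may then be optimal to refinance into a higher coupon, and the induction of Section 3 does not apply. With one factor, existence can be proved by a different argument.

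Keep Assumption 5.1 and let $\bar r=\max r$. A loan with coupon $c\in[\underline r,\bar r]$ now has balance $P(t,c)\in[0,1]$ at age $t$. We assume that $P$ is continuous, $P(0,c)=1$, and $P(t,c)=0$ for $t\ge T$. The level-payment loan corresponds to
$$P(t,c)=\frac{1-e^{-c(T-t)}}{1-e^{-cT}},\qquad t\le T.$$
In (1.1), (1.2) and Definition 1.1 we replace $D_t$ by $D^c_t:=P(t,c)\exp(-\int_0^tr(X_s)ds)$.

**Theorem 6.1.** In this model there exists an equilibrium.

**Remark 6.1.** We do not claim that this equilibrium is competitive or unique. We also leave open the case of restarting loans with several factors. The proof below uses that a one-dimensional diffusion hits nearby points quickly.

### 6.1 Proof of Theorem 6.1

Construct all the processes $X^x$ from one Brownian motion, so that $\sup_{t\le T}|X^{x'}_t-X^x_t|\to0$ in probability as $x'\to x$. Let $\Theta$ be the set of randomized stopping times bounded by $T$. By the theorem of Baxter and Chacon [3], $\Theta$ is convex, compact and metrizable in a topology for which $\tau\mapsto\mathbb E[Y_\tau]$ is continuous whenever $Y$ is a bounded process with continuous paths. Hence $L$ is jointly continuous in $(x,c,\tau)$, and so is $J_f$ for continuous $f$. For l.s.c. $g\ge0$, $J_g$ is l.s.c.

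*Step 1: equilibria on a grid.* Let $E_n=\{0,1/n,\dots,1\}$ and $\bar h=\max_{x,c}L(x,c,T)^+$. For $k\in[0,\bar h]^{E_n}$, let $g^k$ equal $\kappa+k$ on $E_n$ and $\kappa+\bar h+1$ elsewhere. This function is l.s.c.

Consider the correspondence on $([0,\bar h]\times[\underline r,\bar r]\times\Theta)^{E_n}$ that sends $(k,m,\tau)$ to the set of all $(k',m',\tau')$ with
$$k'(x)=W_{g^k}(x,m(x))^+,\qquad m'(x)\in\operatorname*{argmin}_{c\in[\underline r,\bar r]}\ c\,L(x,m(x),\tau_x),\qquad\tau'_x\in O_{g^k}(x,m(x)).$$
The function $J_{g^k}(x,c,\tau)$ is l.s.c. and affine in $\tau$, and it is continuous in $(k,c)$ uniformly in $\tau$. So the correspondence has nonempty convex values and a closed graph. By Glicksberg's theorem [10] it has a fixed point $(k_n,m_n,\tau_n)$. Write $g_n=g^{k_n}$.

At the fixed point, $L>0$ would force $m_n(x)=\underline r$, and $L<0$ would force $m_n(x)=\bar r$. Both are impossible by (1.1). Hence $L=0$, the value is nonnegative, and
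$$k_n(x)=W_{g_n}(x,m_n(x)),\qquad x\in E_n.$$

*Step 2: the limit.* Along a subsequence, the sets $\{(x,m_n(x),k_n(x)):x\in E_n\}$ converge in the Hausdorff metric to a compact set $Z$, whose projection on the first coordinate is $E$. Put
$$K(x)=\min\{k:(x,c,k)\in Z\text{ for some }c\},\qquad m(x)=\min\{c:(x,c,K(x))\in Z\},\qquad g=\kappa+K.$$
Then $K$ is l.s.c. and $m$ is Borel. The convergence of the sets implies:

(i) If $f\le g$ is continuous and $\varepsilon>0$, then $g_n\ge f-\varepsilon$ for large $n$.

(ii) For all $y\in E$ and $\varepsilon>0$, $\ \limsup_n\min\{g_n(z):z\in E_n,\ |z-y|<\varepsilon\}\le g(y)$.

*Step 3: verification.* Fix $x$. Choose $x_n\in E_n$ with $(x_n,m_n(x_n),k_n(x_n))\to(x,m(x),K(x))$. Along a further subsequence, $\tau_{n,x_n}\to\tau$ in $\Theta$. Then $L(x,m(x),\tau)=0$, and (i) gives $J_g(x,m(x),\tau)\le K(x)$. It remains to show that $K(x)\le J_g(x,m(x),\tau')$ for every $\tau'\in\Theta$.

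Let $z_n$ be the smallest minimizer in (ii) for $y=X^x_{\tau'}$. Let $\tau_n'$ be the first time from $\tau'$ on at which $X^{x_n}$ equals $z_n$, capped at $T$. The speed measure is finite and the scale density is bounded, so $\mathbb E^y[T_z]\le C|y-z|$. Therefore
$$\limsup_n\mathbb E[\tau_n'-\tau']\le C\varepsilon.$$
Since $P(T,\cdot)=0$, the terminal cost at $\tau_n'$ is $g_n(z_n)$ times the discount factor. The $g_n$ are uniformly bounded, so (ii) and Fatou's lemma give
$$K(x)=\lim_nk_n(x_n)\le\limsup_nJ_{g_n}(x_n,m_n(x_n),\tau_n')\le J_g(x,m(x),\tau')+\omega(\varepsilon),$$
where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Thus $\tau$ is optimal, it breaks even, and $K(x)=W_g(x,m(x))$. ∎

## 7 Examples

Both examples are finite Markov chains in the setting of Section 2, with $\chi=\infty$. Short rates, coupons and costs are in percent, and $\kappa=4$. State $0$ is absorbing, with $r(0)=0$ and $q(0)=1$, so $m(0)=K(0)=0$. Keeping a coupon $c$ forever in state $0$ costs $c$. Refinancing there is therefore optimal when $c\ge4$, and never refinancing is optimal when $c\le4$.

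### 7.1 An example with several equilibria

Add a state $1$ with $r(1)=5$ and $q(1)=1/2$, from which the chain jumps to $0$ at rate $1/2$. Suppose the borrower waits for this jump, and then keeps her loan with probability $\theta$ and refinances otherwise. The lender gains $c-5+\theta c/2$, and the borrower's minimal cost is $c-5+\min(c,4)/2$.

The lender breaks even, with $\theta$ optimal, at $(c,\theta)=(10/3,1)$, $(4,1/2)$ and $(5,0)$. These give three equilibria, with $K(1)=0$, $1$ and $2$ respectively. In each of them the cost $4+K(1)$ of refinancing in state $1$ exceeds the cost of waiting. Only the first is competitive.

### 7.2 An example in which no stopping region breaks even

Keep the dynamics above, but set $r(1)=8$. Add two more states:

- State $2$ has $r(2)=36$ and $q(2)=4$, and the chain jumps from it to each of $0$ and $1$ at rate $18$.
- State $3$ has $r(3)=16-1/8$ and $q(3)=1/2$, and the chain jumps from it to $2$ at rate $1/2$.

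We compute the competitive equilibrium. In state $1$ the smallest break-even coupon is $m(1)=8$, with $K(1)=2$. Refinancing in state $1$ is then optimal exactly when $c\ge12$.

In state $2$, for $c<4$ the loan is never refinanced and the lender gains $\frac{23}{20}c-\frac92$. So $m(2)=90/23$ and $K(2)=0$. For $c\ge12$, waiting in state $2$ costs
$$\frac{c-36}{40}+\frac9{20}(4+6),$$
which equals $g(2)=4$ at $c=16$. The borrower therefore strictly prefers to wait in state $2$ when $c<16$, and is indifferent at $c=16$.

For $c<16$, the lender's gain from state $2$ is at most $18/5$ if $c\le12$, and it equals $(c-36)/40$ if $c>12$. The gain from state $3$ is $c-r(3)$ plus half of this, which is negative in both cases.

At $c=16$ the optimal stopping regions are $\{0,1\}$ and $\{0,1,2\}$. From state $3$ they give the lender $-1/8$ and $1/8$ respectively. Hence $m(3)=16$, and the lender breaks even when the two rules are mixed with equal weights, but under neither rule alone. So the threshold form in Theorem 5.1(a) has no counterpart for general state spaces.

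## A Proofs for Section 2

**Proof of Lemma 2.1.** (a) Let $\chi=\infty$. Rost's theorem [16] states that, for a transient Hunt process with potential kernel $U$, a measure $\nu$ is the distribution at a randomized stopping time of the process started from $x$ if and only if $\nu U\le\delta_xU$. By [9], the time can be taken to be the entry time of a randomly chosen set. Applying this to $X$ killed at rate $q$ proves the claim.

Let $\chi<\infty$, and let $N$ be the Poisson process. For $\tau\in\mathcal T$ and bounded $f\ge0$,
$$\nu(f)\le\mathbb E^x\int_{(0,\tau]}D_tf(X_t)\,dN_t=\chi\,\mathbb E^x\int_0^\tau D_tf(X_t)\,dt=\chi\big(Uf(x)-\nu(Uf)\big).$$
Conversely, suppose $\nu\le\chi\pi$, where $\pi:=\delta_xU-\nu U$. Let $\lambda=d\nu/d\pi\in[0,\chi]$, and let $U^\lambda$ be the potential kernel with $q$ replaced by $q+\lambda$. For bounded $\psi$ we have $U^\lambda\psi=Uf$ with $f=\psi-\lambda U^\lambda\psi$. Inserting this $f$ into $\pi(f)+\pi(\lambda Uf)=Uf(x)$ gives $\pi=\delta_xU^\lambda$. Hence $\nu=\lambda\cdot\delta_xU^\lambda$. This is the measure obtained by accepting an opportunity at time $t$ with probability $\lambda(X_t)/\chi$.

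(b) The masses are at most one, so a subsequence converges vaguely to some $\nu$. For $f\in C_c(E)$ with $f\ge0$, the function $Uf$ is nonnegative and continuous. Therefore $\chi^{-1}\nu(f)+\nu(Uf)\le Uf(x)$, and $\nu\in M(x)$.

Next, $tQ_t1\le a$ gives $\int_t^\infty Q_s1\,ds=Q_ta\le\|a\|_\infty^2/t$. So $U$ maps $C_0(E)$ into itself. Let $f=1$ or $f=r-\underline r$, and let $\psi\in C_c(E)$ with $0\le\psi\le1$. Then $\nu_n(U(f\psi))\to\nu(U(f\psi))$, while
$$0\le\nu_n(U(f-f\psi))\le U(f-f\psi)(x_n)\to U(f-f\psi)(x).$$
The last quantity also bounds $\nu(U(f-f\psi))$, and it tends to $0$ as $\psi\uparrow1$. Hence $\nu_n(Uf)\to\nu(Uf)$. ∎

**Proof of Lemma 2.2.** (a) We have $-U|c-r|\le W_g(\cdot,c)\le h_c$. The estimate in $c$ follows from $0\le a(x)-\nu(a)\le a(x)$. The graph of $M$ is closed and $J_g$ is Borel. By [5, Propositions 7.47 and 7.50], $W_g(\cdot,c)$ is universally measurable, and for each $\varepsilon>0$ there is a universally measurable selection $y\mapsto\nu^\varepsilon_y\in M(y)$ of $\varepsilon$-minimizers.

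(b) Write $W=W_g(\cdot,c)$ and $S=\{g\le W\}$. Let $\nu'=\nu|_S+\int_{S^c}\nu_y^\varepsilon\,\nu(dy)$. Then
$$\chi^{-1}\nu'+\nu'U\le\chi^{-1}\nu|_S+\nu U\le\delta_xU,$$
so $\nu'\in M(x)$. By (2.2),
$$W(x)\le J_g(x,c,\nu')\le L(x,c,\nu)+\nu(g\wedge W)+\varepsilon.$$
Letting $\varepsilon\to0$ proves (b).

(c) Along the subsequence of Lemma 2.1(b), $L$ converges and $\liminf\nu_n(g)\ge\nu(g)$. This gives attainment and joint lower semicontinuity. Convexity holds because $J_g$ is affine in $\nu$.

(d) Suppose $\delta_x\notin O_g(x,c)$. We show that $W_g$ is continuous at $(x,c)$. Put
$$R(y):=h_c(y)-W_g(y,c)=\sup_{\nu\in M(y)}\nu(h_c-g).$$
This function is bounded and upper semicontinuous. By Lemma 2.1(a), $\int\nu_z^\varepsilon\,Q_t(y,dz)\in M(y)$, and so $Q_tR\le R$.

Let $\tau$ be optimal for $(x,c)$. Then $\tau>0$ a.s. This is clear if $\chi<\infty$. If $\chi=\infty$, it follows from (b), because $W_g(x,c)<g(x)$. Conditionally on the past at time $t$, on $\{\tau>t\}$ the time $\tau-t$ is admissible for the process started from $X_t$. Hence
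$$R(x)=\lim_{t\downarrow0}\mathbb E^x\big[D_\tau(h_c-g)(X_\tau);\,\tau>t\big]\le\liminf_{t\downarrow0}Q_tR(x).$$
So the functions $R_\lambda:=\lambda\int_0^\infty e^{-\lambda t}Q_tR\,dt$ satisfy $R_\lambda\le R$ and $R_\lambda(x)\to R(x)$ as $\lambda\to\infty$. They are continuous, because $R_\lambda=\lambda U(R-R_\lambda)$. Thus $R$ is also l.s.c. at $x$. By (a), $W_g$ is jointly continuous at $(x,c)$.

Now let $\nu$ be the limit given by Lemma 2.1(b). Then $L(x_n,c_n,\nu_n)\to L(x,c,\nu)$, and
$$J_g(x,c,\nu)\le\lim W_g(x_n,c_n)=W_g(x,c).\qquad∎$$

**Proof of Lemma 2.3.** Since $W_g(x,m(x))=K(x)<g(x)$, an optimal time for $(x,m(x))$ is not a.s. zero. So $L=0$ exhibits $m(x)$ as one of the ratios in (2.1), and $\underline r\le m(x)\le I(x)$. If $g(y)\le W_g(y,c)$, then
$$\kappa(y)+K(y)\le J_g(y,c,\nu_y)=K(y)+(c-m(y))(a(y)-\nu_y(a)).$$
Since $0\le a(y)-\nu_y(a)\le\|a\|_\infty$, (2.3) follows. ∎
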